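\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}

\title{Nonexistence of Hadamard difference sets in groups of order $4p^{2a}$ whose Sylow $p$-subgroup has a large cyclic quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
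\maketitle

\begin{abstract}
Let $G$ be a group of order $4p^{2a}$, $p\ge 5$ prime, with Sylow $p$-subgroup $P$. We show that $G$ contains no Hadamard difference set if $p\equiv 3\pmod 4$ and $P$ has a cyclic quotient of order $p^a$. The case $a=1$ is a recent result of Schmidt. For $p\equiv 1\pmod 4$ and cyclic $P$, we prove nonexistence if $p\equiv 5\pmod 8$, and also if the quotient $h^-(p^{2a})/h^-(p)$ of relative class numbers is odd, which is known for all $p\le 509$. For these primes, this excludes the Frobenius group $C_{p^2}\rtimes C_4$, one of the four undecided groups of order $4p^2$.
\end{abstract}

\section{Introduction}

A $(v,k,\lambda)$ \emph{difference set} is a set $D$ of $k$ elements of a group $G$ of order $v$ such that the quotients $d_1d_2^{-1}$ with $d_1,d_2\in D$ cover each element of $G\setminus\{1\}$ exactly $\lambda$ times. It is a \emph{Hadamard difference set} if $(v,k,\lambda)=(4u^2,2u^2-u,u^2-u)$ for some $u$; see \cite{BJL} for background. In this paper, $u=p^a$ with $a\ge 1$ and $p\ge 5$ prime. By Sylow's theorem, we then have $G=P\rtimes K$ with $|P|=p^{2a}$ and $|K|=4$.

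Most is known for $a=1$. Completing work of McFarland \cite{McF}, Iiams \cite{Iia} and Liebler, Schmidt \cite{Sch} proved that groups of order $4p^2$ have no Hadamard difference sets if $p\equiv 3\pmod 4$ and $p\ge 7$. For $p\equiv 1\pmod 4$, results of Iiams and AbuGhneim leave four groups undecided, see \cite[Remark 4.4]{Sch}. In the numbering of \cite{Iia}, these are
\[
G_4=\langle x,z\mid x^{p^2}=z^4=1,\ zxz^{-1}=x^f\rangle,\qquad f^2\equiv -1\pmod{p^2},
\]
and three groups $G_{13}$, $G_{15}$, $G_{16}$ of the form $C_p^2\rtimes C_4$. For $p=5$, Smith \cite{Smi} found a Hadamard difference set in a group of the latter form. For arbitrary $a$, AbuGhneim and Smith \cite{AS} sharpened Turyn's exponent bound \cite{Tur} by excluding the groups which have $C_{p^a}\times C_2\times C_2$ as a quotient.

Our first theorem extends Schmidt's result to all $a$. It makes no assumption on $K$ or its action, and $P$ need not be abelian.

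\begin{theorem}\label{thm:three}
Let $p\equiv 3\pmod 4$ be a prime with $p\ge 7$, and let $G$ be a group of order $4p^{2a}$. If the Sylow $p$-subgroup of $G$ has a cyclic quotient of order $p^a$, then $G$ contains no Hadamard difference set.
\end{theorem}

For $a=1$ the hypothesis on the quotient always holds, and we recover \cite[Theorem 1.1 and Corollary 1.2]{Sch}. Our main result concerns the primes $p\equiv 1\pmod 4$. Let $h^-(m)$ denote the relative class number of the $m$th cyclotomic field.

\begin{theorem}\label{thm:one}
Let $p\equiv 1\pmod 4$ be a prime, and let $G$ be a group of order $4p^{2a}$ with cyclic Sylow $p$-subgroup. Then $G$ contains no Hadamard difference set in each of the following cases:
\begin{itemize}
\item[\rm(a)] $p\equiv 5\pmod 8$;
\item[\rm(b)] $h^-(p^{2a})/h^-(p)$ is odd.
\end{itemize}
\end{theorem}

By a theorem of Ichimura and Nakajima \cite{IN}, condition (b) holds for all $a$ if $p\le 509$.

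\begin{corollary}\label{cor:main}
Let $p\ge 5$ be a prime with $p\not\equiv 1\pmod 8$ or $p\le 509$. Then no group of order $4p^{2a}$ with cyclic Sylow $p$-subgroup contains a Hadamard difference set. If a group of order $4p^2$ contains one, then $p\equiv 1\pmod 4$ and the group is $G_{13}$, $G_{15}$ or $G_{16}$.
\end{corollary}

As in \cite{Sch}, we split a putative difference set into four blocks along the cosets of $P$. Theorem \ref{thm:three} comes from combining Schmidt's reduction to two quadratic equations over $\F_p$ with an estimate by Fourier inversion in the tradition of \cite{Tur}.

For $p\equiv 1\pmod 4$ these equations have nontrivial solutions, and the character values of the blocks need not be divisible by $p$. We use instead that the four values form a $2\times 2$ matrix of rank one, and we study its factorisations. For part (a), Hilbert reciprocity normalises the factors at a character of order $p$. Comparing them with the factors at the trivial character shows that $2$ is a square modulo $p$. This step is a matrix analogue of the character comparison lemma in the proof of the circulant Hadamard conjecture \cite[Section 3]{OAI}. For part (b), we expand the factors at a faithful character over $\Q(\zeta_p)$. As the blocks are sets, a certain trace inequality must be an equality, and this forces $p\le 4$.

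\section{Preliminaries}\label{sec:prelim}

Throughout, $p\ge 5$ is a prime and $u=p^a$. Let $\zeta$ be a primitive $p^e$th root of unity, $e\ge 1$, let $L=\Q(\zeta)$, and let $L^+$ be the maximal real subfield of $L$. We write $\fp=(1-\zeta)$ for the prime of $L$ above $p$ and $\nu$ for its valuation. The residue field of $\fp$ is $\F_p$. Hence every automorphism of $L$, including complex conjugation, preserves $\nu$ and the residues modulo $\fp$. By an \emph{ideal} of $L$ we mean a nonzero fractional ideal. We need three standard facts.

\begin{result}\label{res:kronecker}
{\rm(i)} If $y_1,\dots,y_r\in L$ and the $|y_i|^2$ are algebraic integers with sum $1$, then exactly one $y_i$ is nonzero.

{\rm(ii)} If $y\in\Z[\zeta]$ and $|y|=u$, then $y=\pm u\zeta^i$ for some $i$.
\end{result}
\begin{proof}
In (i), the conjugates of a nonzero $|y_i|^2$ lie in $(0,1]$ and their product is an integer, so $|y_i|^2=1$. In (ii), we have $\nu(y)=\nu(u)$. Thus $y/u$ is an algebraic integer whose conjugates have absolute value $1$, and Kronecker's theorem applies.
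\end{proof}

\begin{result}\label{res:hasse}
Let $n\in L^+$ be totally positive with $(n)=\fp^m\fa\bar\fa$ for some $m\in\Z$ and some ideal $\fa$ of $L$. Then $n=y\bar y$ for some $y\in L$.
\end{result}
\begin{proof}
The only finite prime ramified in $L/L^+$ is the one above $p$. The element $n$ is positive at the real places and has even valuation at the inert primes. So it is a local norm at all places with at most one exception. By Hilbert's product formula there is no exception, and Hasse's norm theorem gives the claim; see \cite[Chapter VI]{Neu} for both theorems.
\end{proof}

Let $|\cdot|_p$ be the $p$-adic absolute value. The next result is a consequence of Weierstrass preparation, see \cite[Chapter 8]{Ked}.

\begin{result}\label{res:disc}
Let $\rho>0$, and let $R$ be the ring of all $F=\sum_i c_iT^i\in\Q_p[[T]]$ with $|c_i|_p\rho^i\to 0$. Then $\|F\|=\max_i|c_i|_p\rho^i$ is a multiplicative nonarchimedean norm for which $R$ is complete. The ring $R$ is a principal ideal domain, and $F$ is a unit of $R$ if and only if $\|F-F(0)\|<|F(0)|_p$.
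\end{result}

Let $\zeta_p$ be a primitive $p$th root of unity. For $y\in\Z[\zeta_p]$ with $y\equiv k\pmod{1-\zeta_p}$, $0\le k<p$, put
\[
M(y)=\Tr_{\Q(\zeta_p)/\Q}(y\bar y)\qquad\text{and}\qquad W(y)=k(p-k).
\]
Note that $W(y)=W(y')$ if $y\equiv\pm y'\pmod{1-\zeta_p}$. The use of $M$ to study sums of roots of unity goes back to Cassels \cite{Cas}. Part (i) of the next lemma is the familiar description of the shortest vectors in the cosets of the root lattice $A_{p-1}$ in its dual.

\begin{lemma}\label{lem:weight}
Let $y,y'\in\Z[\zeta_p]$.

{\rm(i)} $W(y)\le M(y)$, with equality if and only if $y$ is a (possibly empty) sum of distinct $p$th roots of unity.

{\rm(ii)} $W(y+y')\le W(y)+W(y')$, with strict inequality if $W(y)>0$ and $W(y')>0$.
\end{lemma}
\begin{proof}
Let $k,k'\in\{0,\dots,p-1\}$ be the residues of $y,y'$. There is a unique representation $y=\sum_{i=0}^{p-1}c_i\zeta_p^i$ with $c_i\in\Z$ and $\sum c_i=k$. We have $M(y)=p\sum c_i^2-k^2$, so $M(y)-W(y)=p\sum c_i(c_i-1)$. This gives (i). For (ii), note that $W(y)+W(y')-W(y+y')$ equals $2kk'$ if $k+k'<p$, and $2(p-k)(p-k')$ otherwise.
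\end{proof}

From now on, $G=P\rtimes K$ is a group of order $4u^2$ and $D$ is a Hadamard difference set in $G$. We regard subsets of $G$ as elements of $\Z[G]$, and $X\mapsto X^{(-1)}$ is the linear extension of $g\mapsto g^{-1}$. The element $H=G-2D$ has coefficients $\pm1$, and the equation $DD^{(-1)}=u^2+(u^2-u)G$ becomes
\begin{equation}\label{eq:ds}
HH^{(-1)}=4u^2 .
\end{equation}
Write $D=\sum_{t\in K}D_tt$ with \emph{blocks} $D_t\subseteq P$. Then $H=\sum_{t\in K}H_tt$ with $H_t=P-2D_t$. For $w\in K$, the part of \eqref{eq:ds} supported on $Pw$ gives
\begin{equation}\label{eq:comp}
\sum_{t\in K}H_{wt}\,\bigl(wH_t^{(-1)}w^{-1}\bigr)=
\begin{cases}4u^2&\text{if }w=1,\\ 0&\text{if }w\ne1.\end{cases}
\end{equation}
By a character of $P$ we always mean a linear character, extended to $\Z[P]$. If $\chi$ is nontrivial, then $\chi(H_t)=-2\chi(D_t)$.

\begin{lemma}\label{lem:peak}
Let $\chi$ be a character of $P$ of order $p^e>1$, and let $Z\in\Z[P]$ have coefficients in $[-c,c]$. Suppose that $|\chi^i(Z)|\le 2u$ for all $i$, and that $\chi(Z)/2$ is an algebraic integer of absolute value $u$. Then $2(1-2/p)\,p^e\le cu$.
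\end{lemma}
\begin{proof}
By Result \ref{res:kronecker}(ii), we have $\chi(Z)=2\varepsilon u\chi(g)$ with $\varepsilon=\pm1$ and $g\in P$. The coefficients of $Z$ on the coset $g\ker\chi$ have sum
\[
p^{-e}\sum_{i=0}^{p^e-1}\chi^i(Z)\chi(g)^{-i}.
\]
By Galois conjugation, the $p^e-p^{e-1}$ terms with $p\nmid i$ all equal $2\varepsilon u$. The other $p^{e-1}$ terms have absolute value at most $2u$. Hence $2u(1-2/p)\le c\,|\ker\chi|=cu^2/p^e$.
\end{proof}

\section{Proof of Theorem \ref{thm:three}}\label{sec:three}

Let $p\equiv 3\pmod 4$, and let $w\in K$ be an involution. It acts on the characters of $P$ by $\chi^w(g)=\chi(wgw^{-1})$. The character group has odd order, so it is the direct product of the subgroups $\{\chi:\chi^w=\chi\}$ and $\{\chi:\chi^w=\bar\chi\}$. By hypothesis, one of these contains a character $\chi$ of order $u$.

Number the elements of $K$ as $t_0,\dots,t_3$ such that $t_{j+2}=wt_j$, with indices modulo $4$. Put $\beta_j=\chi(D_{t_j})\in\Z[\zeta]$, where $\zeta$ has order $u$. By \eqref{eq:comp}, we have $\sum_j|\beta_j|^2=u^2$ and
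\[
\sum_j\beta_{j+2}\bar\beta_j=0\quad\text{if }\chi^w=\chi,\qquad\qquad
\sum_j\beta_{j+2}\beta_j=0\quad\text{if }\chi^w=\bar\chi .
\]
Let $m=\min_j\nu(\beta_j)$, and let $b_j\in\F_p$ be the residue of $\beta_j/(1-\zeta)^m$. The $b_j$ are not all zero. Suppose that $m<\nu(u)$. As complex conjugation preserves residues, both cases lead to the system of \cite{Sch},
\[
b_0^2+b_1^2+b_2^2+b_3^2=0,\qquad b_0b_2+b_1b_3=0 .
\]
It implies $(b_0+\varepsilon b_2)^2+(b_1+\varepsilon b_3)^2=0$ for $\varepsilon=\pm1$. Since $-1$ is not a square in $\F_p$, all $b_j$ vanish, a contradiction.

Thus $u$ divides all $\beta_j$, and Result \ref{res:kronecker}(i) gives $|\beta_j|=u$ for some $j$. By \eqref{eq:comp} with $w=1$, all character values of $Z=H_{t_j}$ have absolute value at most $2u$. Lemma \ref{lem:peak} with $c=1$ and $p^e=u$ now yields $2(1-2/p)\le 1$, that is, $p\le 4$. This contradiction proves the theorem.\qed

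\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

Let $p\equiv 1\pmod 4$, and let $P=\langle x\rangle$ be cyclic. We first dispose of the easy groups by the classical argument of Turyn.

\begin{lemma}\label{lem:faithful}
The group $K$ acts faithfully on $P$.
\end{lemma}
\begin{proof}
Otherwise $K=\{1,w,t,wt\}$, where $w$ is a central involution of $G$ and $t$ centralises or inverts $P$. Put $X=H_1+H_w$ and $Y=H_t+H_{wt}$. The image of \eqref{eq:ds} in $\Z[G/\langle w\rangle]$ gives $XX^{(-1)}+YY^{(-1)}=4u^2$, together with $XY^{(-1)}+YX^{(-1)}=0$ if $t$ centralises $P$, and $XY=0$ if $t$ inverts $P$. In both cases, $|\psi(X+Y)|=2u$ for every character $\psi$ of $P$. Apply Lemma \ref{lem:peak} to $Z=X+Y$ and a faithful character, with $c=4$ and $p^e=u^2$. We get $4\ge 2(1-2/p)u\ge 2(p-2)$, which is false.
\end{proof}

As $\Aut(P)$ is cyclic, we have $K=\langle z\rangle$ and $zxz^{-1}=x^f$ with $f^2\equiv-1\pmod{u^2}$. We now write $H_j$ and $D_j$ for $H_{z^j}$ and $D_{z^j}$. For $w=1$ and $w=z^2$, equation \eqref{eq:comp} reads
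\begin{equation}\label{eq:H}
\sum_{j=0}^3H_jH_j^{(-1)}=4u^2,\qquad H_0H_2+H_1H_3=0 .
\end{equation}
Let $\chi$ be a nontrivial character of $P$, and put $\zeta=\chi(x)$, $L=\Q(\zeta)$ and $\beta_j=\chi(D_j)$. Let $\tau$ be the automorphism $\zeta\mapsto\zeta^{-f}$ of $L$, so that $\tau^2$ is complex conjugation. From \eqref{eq:H} and from \eqref{eq:comp} with $w=z$ we get
\begin{equation}\label{eq:beta}
\sum_{j=0}^3|\beta_j|^2=u^2,\qquad \beta_0\beta_2+\beta_1\beta_3=0,\qquad \sum_{j=0}^3\beta_{j+1}\beta_j^\tau=0 .
\end{equation}

\begin{lemma}\label{lem:factor}
There are $A_1,A_2,B_1,B_2\in L$ with
\begin{equation}\label{eq:factor}
\begin{pmatrix}\beta_0&\beta_1\\ \beta_3&-\beta_2\end{pmatrix}
=\begin{pmatrix}A_1\\A_2\end{pmatrix}\begin{pmatrix}B_1&B_2\end{pmatrix}
\end{equation}
and
\begin{equation}\label{eq:normal}
|A_1|^2+|A_2|^2=|B_1|^2+|B_2|^2=u .
\end{equation}
For any such elements, write $(A_1,A_2)=\fp^m\fa$ and $(B_1,B_2)=\fp^{m'}\fb$ with ideals $\fa,\fb$ prime to $\fp$. Then $m+m'\ge0$ and $\fa\fb=\fa\bar\fa=(1)$.
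\end{lemma}
\begin{proof}
By \eqref{eq:beta}, the matrix has rank one, so a factorisation \eqref{eq:factor} exists. Take any, and define $m,m',\fa,\fb$ as in the statement. The ideal $\fp^{m+m'}\fa\fb=(\beta_0,\dots,\beta_3)$ is integral and contains $u^2$. Hence $m+m'\ge 0$ and $\fa\fb=(1)$.

Put $n=|A_1|^2+|A_2|^2$ and $n'=|B_1|^2+|B_2|^2$, so that $nn'=u^2$. For each prime $\fq\ne\fp$ of $L$, with valuation $\nu_\fq$, we have
\[
\nu_\fq(n)\ge\nu_\fq(\fa\bar\fa)\qquad\text{and}\qquad\nu_\fq(n')\ge\nu_\fq(\fb\bar\fb).
\]
The left sides add up to $0$, and so do the right sides. Hence equality holds, and $(n)$ is $\fa\bar\fa$ times a power of $\fp$. In particular, \eqref{eq:normal} implies $\fa\bar\fa=(1)$. In general, $n/u$ is totally positive, so $n/u=y\bar y$ with $y\in L$ by Result \ref{res:hasse}. Replacing $A_i$ by $A_i/y$ and $B_i$ by $yB_i$ gives \eqref{eq:normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}(a)]
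Choose $\chi$ with $\chi(x)=\zeta_p$. We work in $\Q_p(\zeta_p)$, where a bar denotes the automorphism $\zeta_p\mapsto\zeta_p^{-1}$. Put $\pi=\zeta_p-1$ and $\rho=|\pi|_p=p^{-1/(p-1)}$, and let $R$ be the ring of Result \ref{res:disc}. Every $F\in R$ can be evaluated at $\pi$, and $|F(\pi)|_p\le\|F\|$. As $\|(1+T)^{-1}-1\|=\rho$, the formula $\bar F(T)=F((1+T)^{-1}-1)$ defines an isometric involution of the ring $R$. It satisfies $\bar F(0)=F(0)$ and $\bar F(\pi)=\overline{F(\pi)}$.

Write $H_j$ as a polynomial in $x$, and let $F_j\in\Z[T]$ be the result of substituting $1+T$ for $x$. Put
\[
S=\sum_{j=0}^3F_j\bar F_j,\qquad Q=F_0F_2+F_1F_3,\qquad \omega=(1+T)^{u^2}-1 .
\]
By \eqref{eq:H}, both $S-4u^2$ and $Q$ are multiples of $\omega$ in $\Z[T,(1+T)^{-1}]$, a ring whose elements have norm at most $1$. For $i\ge1$ we have $\binom{u^2}{i}=\frac{u^2}{i}\binom{u^2-1}{i-1}$ and $|i|_p\ge\rho^{i-1}$. Hence $\|\omega\|\le\rho\,|u^2|_p$. It follows that $S$ is a unit of $R$ of norm $|u^2|_p$, and that $q=Q/S$ satisfies $\|q\|\le\rho<1$. Moreover, $q$ and $\bar q$ vanish at $0$ and $\pi$.

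We now modify the $F_j$ so that $Q$ becomes zero. The map $Y\mapsto-q-\bar qY^2$ is a contraction of the ball $\{Y\in R:\|Y\|\le\rho\}$. Let $Y$ be its fixed point. Then $Y(0)=Y(\pi)=0$, so $\Phi_j=F_j+Y\bar F_{j+2}$ agrees with $F_j$ at $0$ and $\pi$. Using $\bar S=S$, we find
\begin{align*}
\Phi_0\Phi_2+\Phi_1\Phi_3&=S\,(q+Y+\bar qY^2)=0,\\
\sum_{j=0}^3\Phi_j\bar\Phi_j&=S\,(1+Y\bar Y+2\bar Yq+2Y\bar q).
\end{align*}
The last expression is a unit of $R$. Since $R$ is a principal ideal domain, the first equation gives $U_1,U_2,V_1,V_2\in R$ with
\begin{equation}\label{eq:UV}
\begin{pmatrix}\Phi_0&\Phi_1\\ \Phi_3&-\Phi_2\end{pmatrix}
=\begin{pmatrix}U_1\\U_2\end{pmatrix}\begin{pmatrix}V_1&V_2\end{pmatrix}.
\end{equation}
The element $E=U_1\bar U_1+U_2\bar U_2$ divides $\sum_j\Phi_j\bar\Phi_j$ and thus is a unit. By Result \ref{res:disc},
\begin{equation}\label{eq:E}
E(\pi)/E(0)\equiv1\pmod\pi .
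\end{equation}

We compute both values. The numbers $\Phi_j(0)$ are the coefficient sums of the $H_j$, so they are odd integers whose squares add up to $4u^2$. Hence, at $T=0$, the matrix in \eqref{eq:UV} has the form $(r_is_k)$ with odd integers $r_1,r_2,s_1,s_2$. The number $r_1^2+r_2^2$ divides $4u^2$ and is $\equiv 2\pmod 4$, so it equals $2p^l$ for some $l$. The vector $(U_1(0),U_2(0))$ is proportional to $(r_1,r_2)$. Therefore
\[
E(0)=2p^ly_0^2\qquad\text{with }y_0\in\Q_p^* .
\]
At $T=\pi$ we have $\Phi_j(\pi)=-2\beta_j$. So $(U_1(\pi),U_2(\pi))$ is proportional to the vector $(A_1,A_2)$ of Lemma \ref{lem:factor}, and
\[
E(\pi)=p^ay_1\bar y_1\qquad\text{with }y_1\in\Q_p(\zeta_p)^* .
\]
The quadratic Gauss sum $g$ satisfies $g\bar g=p$. Thus $E(\pi)/E(0)=y\bar y/2$ with $y=g^{a-l}y_1/y_0$. By \eqref{eq:E}, we have $|y|_p=1$ and $2\equiv y\bar y\equiv y^2\pmod\pi$. Hence $2$ is a square in $\F_p$, which is false for $p\equiv5\pmod 8$.
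\end{proof}

For part (b), let $\chi$ be faithful, so that $\zeta$ has order $u^2$. Put $d=u^2/p$, $\zeta_p=\zeta^d$ and $L_1=\Q(\zeta_p)$. Then $1,\zeta,\dots,\zeta^{d-1}$ is a basis of $\Z[\zeta]$ over $\Z[\zeta_p]$. If $Y=\sum_{i=0}^{d-1}y_i\zeta^i$ with $y_i\in L_1$, we call the $y_i$ the \emph{coordinates} of $Y$. For an ideal $\fc$ of $L_1$, we have $Y\in\fc\,\Z[\zeta]$ if and only if all $y_i$ lie in $\fc$. Since $\Tr_{L/L_1}(\zeta^i)=0$ for $0<|i|<d$, we also have
\begin{equation}\label{eq:parseval}
\sum_{i=0}^{d-1}|y_i|^2=\frac1d\Tr_{L/L_1}(Y\bar Y).
\end{equation}

\begin{lemma}\label{lem:descent}
Suppose that $h^-(u^2)/h^-(p)$ is odd. Then there are $\theta\in\{\tau,\tau^{-1}\}$, $l\in\Z$, $c\in L_1$, an ideal $\fa_1$ of $L_1$, and $A_1,A_2\in\fa_1\Z[\zeta]$ such that
\[
|A_1|^2+|A_2|^2=u,\qquad c\bar c=1,\qquad \fa_1\bar\fa_1=c\,\fa_1\fa_1^\theta=(1),
\]
and such that $\beta_0,\dots,\beta_3$ are, up to order and signs, the four numbers $c\,\zeta^lA_iA_k^\theta$ with $i,k\in\{1,2\}$.
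\end{lemma}
\begin{proof}
Take $A_i,B_i,m,m',\fa,\fb$ as in Lemma \ref{lem:factor}. Substituting \eqref{eq:factor} into the third equation of \eqref{eq:beta} gives
\[
(A_1B_1^\tau-A_2B_2^\tau)(B_2A_1^\tau+B_1A_2^\tau)=0 .
\]
Hence there is $\gamma\in L$ such that either $B_1=\gamma A_2^\theta$ and $B_2=\gamma A_1^\theta$ with $\theta=\tau^{-1}$, or $B_1=\gamma A_1^\theta$ and $B_2=-\gamma A_2^\theta$ with $\theta=\tau$. So the $\beta_j$ are the numbers $\gamma A_iA_k^\theta$, up to order and signs. By \eqref{eq:normal} we have $\gamma\bar\gamma=1$, and thus $\nu(\gamma)=0$. It follows that $m=m'$ and $\fb=\gamma\fa^\theta$. Lemma \ref{lem:factor} now gives $m\ge0$ and
\begin{equation}\label{eq:ideals}
A_1,A_2\in\fa,\qquad \fa\bar\fa=\gamma\,\fa\fa^\theta=(1).
\end{equation}

Let $\mathcal C$ be the group of ideals of $L$ whose product with their complex conjugate is $(1)$, modulo the principal ideals $(y)$ with $y\bar y=1$. By \eqref{eq:ideals}, the class of $\fa$ in $\mathcal C$ is inverted by $\theta$ and also by complex conjugation. As complex conjugation equals $\theta^2$, this class has order at most $2$.

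The class group $\Cl(L^+)$ embeds into $\Cl(L)$ \cite[Theorem 4.14]{Was}, so the quotient $\Cl^-(L)=\Cl(L)/\Cl(L^+)$ has order $h^-(u^2)$. Likewise, $\Cl^-(L_1)$ has order $h^-(p)$. The map $\fc\mapsto\fc/\bar\fc$ induces an epimorphism $\Cl^-(L)\to\mathcal C$; a preimage of an ideal is given by its numerator. So the class of $\fa$ is the image of an element of the Sylow $2$-subgroup of $\Cl^-(L)$.

Extension of ideals gives a homomorphism $\Cl^-(L_1)\to\Cl^-(L)$ whose composite with the norm is the $d$th power map. As $d$ is odd, it is injective on Sylow $2$-subgroups. By hypothesis, it is then bijective on these subgroups. Hence $\fa=y\,\fa_1\Z[\zeta]$, where $y\bar y=1$ and $\fa_1=\fc_1/\bar\fc_1$ for an ideal $\fc_1$ of $L_1$. Replacing $A_i$, $B_i$, $\gamma$ by $A_i/y$, $yB_i$, $\gamma yy^\theta$, we may assume that $\fa=\fa_1\Z[\zeta]$.

By \eqref{eq:ideals}, the coordinates $c_i$ of $\gamma$ now lie in $(\fa_1\fa_1^\theta)^{-1}$. Since $\fa_1\bar\fa_1=(1)$, the $|c_i|^2$ are algebraic integers, and their sum is $1$ by \eqref{eq:parseval}. Result \ref{res:kronecker}(i) gives $\gamma=c\,\zeta^l$ with $c\in L_1$, and the lemma follows from \eqref{eq:ideals}.
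\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}(b)]
We use the notation of Lemma \ref{lem:descent}. List the nonzero coordinates of $A_1$ and of $A_2$, with repetitions, as $y_1,\dots,y_N\in\fa_1$. By \eqref{eq:parseval},
\begin{equation}\label{eq:ys}
|y_1|^2+\dots+|y_N|^2=u .
\end{equation}
For $1\le s,t\le N$ put
\[
v_{st}=c\,y_sy_t^\theta\qquad\text{and}\qquad v'_{st}=y_s\bar y_t .
\]
These are nonzero elements of $\Z[\zeta_p]$, because $c\,\fa_1\fa_1^\theta=\fa_1\bar\fa_1=(1)$. By \eqref{eq:ys},
\begin{equation}\label{eq:total}
\sum_{s,t}M(v_{st})=\sum_{s,t}M(v'_{st})=(p-1)u^2 .
\end{equation}
We shall bound $N$ from above using the $v_{st}$, and from below using the $v'_{st}$.

Let $b_1,\dots,b_{4d}$ be the coordinates of $\beta_0,\dots,\beta_3$. The blocks are subsets of $P$ and $\chi$ is faithful, so each $b_i$ is a sum of distinct $p$th roots of unity. Hence $M(b_i)=W(b_i)$ by Lemma \ref{lem:weight}(i). Also, $\sum_i|b_i|^2=u^2$ by \eqref{eq:beta} and \eqref{eq:parseval}.

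When we multiply out the four products $c\,\zeta^lA_iA_k^\theta$, each pair $(s,t)$ contributes exactly one term, which is $v_{st}$ times a power of $\zeta$. Thus the $N^2$ pairs are partitioned into possibly empty sets $I_1,\dots,I_{4d}$ such that
\[
b_i=\sum_{(s,t)\in I_i}\eta_{st}v_{st},\qquad \eta_{st}\in\pm\langle\zeta_p\rangle .
\]
Lemma \ref{lem:weight} and \eqref{eq:total} give
\begin{equation}\label{eq:chain}
(p-1)u^2=\sum_iW(b_i)\le\sum_{s,t}W(v_{st})\le\sum_{s,t}M(v_{st})=(p-1)u^2 .
\end{equation}
So equality holds throughout. In particular, $W(v_{st})=M(v_{st})>0$ for all $s,t$. If some $I_i$ contained two pairs, the first inequality in \eqref{eq:chain} would be strict by Lemma \ref{lem:weight}(ii). Hence
\begin{equation}\label{eq:upper}
N^2\le4d=4u^2/p .
\end{equation}

Since $\fa_1\bar\fa_1=(1)$ and $c\bar c=1$, the elements $y_s$ and $c$ are integral at the prime $(1-\zeta_p)$. Modulo this prime, we have $c^2\equiv1$ and $y_t^\theta\equiv\bar y_t$. Thus $v'_{st}\equiv\pm v_{st}$, and $W(v'_{st})=W(v_{st})$. By \eqref{eq:total} and \eqref{eq:chain}, this implies $\sum W(v'_{st})=\sum M(v'_{st})$. So every $v'_{st}$ is a sum of distinct $p$th roots of unity, by Lemma \ref{lem:weight}(i). Such a sum has trace at most $p-1$ over $\Q$. This applies to $v'_{ss}=|y_s|^2$, and taking traces in \eqref{eq:ys} yields $N\ge u$. Together with \eqref{eq:upper} we obtain $p\le4$, a contradiction.
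\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $h(m)=h^+(m)h^-(m)$ be the class number of the $m$th cyclotomic field. Ichimura and Nakajima \cite{IN} proved that $h(p^e)/h(p)$ is odd for all odd primes $p\le509$ and all $e\ge1$. Both $h^+(p^e)/h^+(p)$ and $h^-(p^e)/h^-(p)$ are integers, since norms in totally ramified extensions are surjective on class groups \cite[Theorem 10.1]{Was}. Hence both are odd for $p\le509$. The first assertion now follows from Theorems \ref{thm:three} and \ref{thm:one}.

If a group of order $4p^2$ contains a Hadamard difference set, then $p\equiv1\pmod4$ by Theorem \ref{thm:three}. By the results quoted in the introduction, the group is $G_4$, $G_{13}$, $G_{15}$ or $G_{16}$, and the first assertion excludes $G_4$.
\end{proof}

\section{Remarks}

\begin{remark}
Theorem \ref{thm:three} is best possible for $a=2$, since Xia \cite{Xia} constructed Hadamard difference sets in $C_4\times C_p^4$ for all primes $p\equiv3\pmod4$. So, for such $p\ge7$, an abelian group of order $p^4$ is the Sylow $p$-subgroup of some group of order $4p^4$ with a Hadamard difference set if and only if it is elementary abelian. The conclusion of Theorem \ref{thm:three} fails for $p=3$, by the examples in $C_2^2\times C_{3^a}^2$ of \cite{ADJS}, and for $p=5$, by \cite{Smi}. The latter example also shows that Theorem \ref{thm:one} is false without the assumption that $P$ is cyclic.
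\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:one}(a) needs only \eqref{eq:H} and not the third equation of \eqref{eq:beta}. It therefore gives the following counterpart of \cite[Remark 4.1]{Sch}: \emph{if $p\equiv5\pmod8$, then the integral group ring of the dihedral group of order $2p^{2a}$ has no elements $X,Y$ with all coefficients $\pm1$ and $XX^{(-1)}+YY^{(-1)}=4p^{2a}$.}
\end{remark}

\begin{remark}
The natural conjecture is that no group of order $4p^2$ with $p\ge7$ contains a Hadamard difference set. Our results fall short of this in two respects. First, for $p\equiv1\pmod8$ with $p>509$, the group $G_4$ is excluded only under the condition that $h^-(p^2)/h^-(p)$ is odd. For a given $p$, this condition can be decided with the analytic class number formula. We know of no prime which violates it, but we cannot prove it in general. Second, $G_{13}$, $G_{15}$ and $G_{16}$ remain open for $p\equiv1\pmod4$, $p\ge13$. Both parts of the proof of Theorem \ref{thm:one} require an element of order $u^2$: part (a) for the bound on $\|\omega\|$, and part (b) for the faithful character.
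\end{remark}

\section*{Declaration on the use of generative AI}
This paper, including its proofs, was produced by an AI model. Apart from the result quoted from \cite{IN}, the proofs do not depend on computer calculations.

\end{document}
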